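\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[hmargin=2.5cm,bmargin=2.5cm,tmargin=3cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\rd}{{\rm d}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}

\title[Optimal enclosures for complex Robin eigenvalues]{Optimal eigenvalue enclosures for the Robin Laplacian, uniformly in the complex parameter}
\author{Claude}
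\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ogli, Kennedy and Lang enclosed the spectrum of the Robin Laplacian with parameter $\alpha\in\C$ in a parabolic region. For bounded $C^{1,1}$ domains we replace this region by a much thinner one, with constants independent of $\alpha$. Its width contains a logarithmic factor near the imaginary axis, and we show that for $\Re\alpha\geq0$ it is of optimal order in the parameter and the eigenvalue simultaneously. In particular, for all $\alpha\in\C$, every eigenvalue $\lambda$ lies within $C(1+|\lambda|)^{2/3}$ of the spectrum of the half-space problem. For fixed $\alpha$ and $C^2$ domains we find the best asymptotic constant in terms of the maximal principal curvature. Finally, we construct a Lipschitz domain on which the parabolic growth is attained.
\end{abstract}

\thanks{\emph{Mathematics Subject Classification} (2020) 35P15 (35J05 35J25 47A10)}
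\thanks{\emph{Key words and phrases}. Robin Laplacian, impedance boundary condition, spectral enclosure, boundary traces of eigenfunctions}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain with boundary $\Gamma$ and outer unit normal $\nu$. We are concerned with the position in the complex plane of the eigenvalues of
\begin{equation}\label{eq:robin}
\begin{aligned}
-\Delta u&=\lambda u\qquad&&\text{in }\Omega,\\
\partial_\nu u+\alpha u&=0&&\text{on }\Gamma,
\end{aligned}
\end{equation}
where $\alpha\in\C$. The associated operator is denoted by $-\Delta_\Omega^\alpha$. If an eigenfunction $u$ is normalised in $L^2(\Omega)$, then
\begin{equation}\label{eq:ts}
\lambda=t+\alpha s,\qquad t:=\int_\Omega|\nabla u|^2\,\rd x,\qquad s:=\int_\Gamma|u|^2\,\rd\sigma .
\end{equation}
For non-real $\alpha$, the numbers $t$ and $s=\Im\lambda/\Im\alpha$ are linear coordinates of $\lambda$, so an inequality between them is an enclosure of the spectrum. B\"ogli, Kennedy and Lang \cite[Theorems~1.3 and~6.1]{BKL} proved that
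\begin{equation}\label{eq:BKL}
\sigma(-\Delta^\alpha_\Omega)\subset\bigl\{t+\alpha s:\ t\geq0,\ 0\leq s\leq C_1\sqrt t+C_2\bigr\},
\end{equation}
where $C_1,C_2$ do not depend on $\alpha$, and $C_1=2$ is admissible for $C^2$ domains. Parabolic enclosures for more general boundary conditions were obtained in \cite{BLLR}.

The region in \eqref{eq:BKL} contains the whole numerical range, and there are reasons to expect more of the eigenvalues. On smooth domains, Neumann eigenfunctions satisfy $s\leq C(1+t)^{1/3}$. This goes back to Tataru \cite{Tataru}. Barnett, Hassell and Tacy \cite[Section~2]{BHT} gave an energy proof modelled on \cite{HT}, which also covers real $\alpha\geq0$ and was applied to Robin--Neumann gaps in \cite{RWY}. For complex $\lambda$, again on smooth domains, Vodev approximated the Dirichlet-to-Neumann map for $|\Im\lambda|\geq|\lambda|^{2/3+\varepsilon}$ \cite{Vodev19}, and less accurately closer to the real axis \cite{Vodev18}. Microlocal methods also give eigenvalue-free regions for dissipative boundary conditions, where $\alpha$ is proportional to $\I\sqrt\lambda$ \cite{Galkowski,Petkov}.

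For a single value of $\alpha$ the exponent $1/3$ is thus to be expected. Our aim is to find the correct bound as a function of \emph{both} $\alpha$ and $t$, without requiring more regularity than \cite{BKL} does in its smooth case. For $k\geq1$ set
\begin{equation}\label{eq:EL}
E_\alpha(k):=\frac{k^2}{|\alpha|^2+k^{4/3}},\qquad
L_\alpha(k):=\begin{cases}\displaystyle\log\Bigl(2+\frac{|\alpha|^3}{k^2+|\alpha|^2|\Re\alpha|}\Bigr)&\text{if }|\alpha|\leq2k,\\[1ex] 1&\text{if }|\alpha|>2k.\end{cases}
\end{equation}
We write $x_-=\max\{-x,0\}$, and we let $\Sigma_\alpha$ be the spectrum of the Robin Laplacian on a half-space:
\[
\Sigma_\alpha:=[0,\infty)\quad\text{if }\Re\alpha\geq0,\qquad
\Sigma_\alpha:=[0,\infty)\cup\bigl(-\alpha^2+[0,\infty)\bigr)\quad\text{if }\Re\alpha<0 .
\]

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded $C^{1,1}$ domain. There is a constant $C$, depending only on $\Omega$, with the following property. Let $\alpha\in\C$, let $\lambda=t+\alpha s$ be an eigenvalue as in \eqref{eq:ts}, and put $k=\sqrt{1+t}$. Then
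\begin{align}
s&\leq\max\bigl\{C\,E_\alpha(k)L_\alpha(k),\ \ 2(\Re\alpha)_-+C\,E_\alpha(k)\bigr\},\label{eq:main1}\\
\dist(\lambda,\Sigma_\alpha)&\leq C\,|\alpha|\,E_\alpha(k)L_\alpha(k).\label{eq:main2}
\end{align}
\end{theorem}

For example, if $\alpha=\I b$ with $b>0$, then \eqref{eq:BKL} gives $\Im\lambda\leq Cbk$, whereas \eqref{eq:main1} gives
\[
\Im\lambda\leq C\begin{cases}
b\,k^{2/3}&\text{if }b\leq k^{2/3},\\
b^{-1}k^2\log(2+b^3/k^2)&\text{if }k^{2/3}\leq b\leq2k,\\
b^{-1}k^2&\text{if }b>2k.
\end{cases}
\]
At $b=k$ the bound drops from $k^2$ to $k\log k$. The parameter can even be removed from the bound altogether.

\begin{corollary}\label{cor:main}
If $\Omega$ is a bounded $C^{1,1}$ domain, then there is a constant $C$ such that
\[
\dist(\lambda,\Sigma_\alpha)\leq C(1+|\lambda|)^{2/3}\qquad\text{for all }\alpha\in\C\text{ and }\lambda\in\sigma(-\Delta_\Omega^\alpha).
\]
\end{corollary}

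The product $E_\alpha L_\alpha$ is attained, logarithm included, for every parameter and at every large energy scale.

\begin{theorem}\label{thm:ball}
Let $\Omega$ be the unit ball in $\R^d$, $d\geq2$. There exist $c,K_0>0$ such that for all $\alpha\in\C\setminus\R$ and all $K\geq K_0$ there is an eigenvalue $\lambda=t+\alpha s$ with
\[
K^2/2\leq|\lambda|\leq20K^2\qquad\text{and}\qquad s\geq c\,E_\alpha(K)L_\alpha(K).
\]
\end{theorem}

If $\Re\alpha\geq0$, then $k^2$ is comparable to $1+|\lambda|$ by \eqref{eq:ts} and Lemma~\ref{lem:apriori}. Hence \eqref{eq:main1} is optimal for all non-real $\alpha$ in this half-plane, up to constant factors in the bound and in its argument $k$. The choice $\alpha=\I K^{2/3}$ shows that the exponent in Corollary~\ref{cor:main} is optimal. As for the second entry in \eqref{eq:main1}, along any non-real ray in the open left half-plane the ball has eigenvalues $\lambda=-\alpha^2+(d-1)\alpha+\cO(1)$, see \cite[Section~9.3]{BKL}. For these, $s=2(\Re\alpha)_-+(d-1+o(1))E_\alpha(k)$.

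For fixed $\alpha$ we can also identify the constant, which takes over the role of $C_1=2$ in \eqref{eq:BKL}. Let $-\zeta_0=-1.0187\ldots$ be the largest zero of the derivative of the Airy function $\Ai$.

\begin{theorem}\label{thm:constant}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded $C^2$ domain, and let $\kappa$ be the maximum of the principal curvatures of $\Gamma$, with the sign for which $\kappa=1$ on the unit ball. Then, for every fixed $\alpha\in\C$, the normalised eigenfunctions satisfy
\begin{equation}\label{eq:constant}
\limsup_{|\lambda|\to\infty}\frac{s}{|\lambda|^{1/3}}\leq\frac{(2\kappa)^{1/3}}{\zeta_0}.
\end{equation}
If $\Omega$ is a ball and $\alpha\notin\R$, then equality holds.
\end{theorem}

Constants built from curvatures and Airy zeros are familiar from resonance-free regions for convex obstacles \cite{HL,Jin}. No convexity is assumed here. Our last result shows that for Lipschitz domains the square root in \eqref{eq:BKL} cannot be improved, even for fixed $\alpha$.

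\begin{theorem}\label{thm:lipschitz}
For each $d\geq2$ there exist a bounded Lipschitz domain $\Omega\subset\R^d$ and $c>0$ such that every circle $|\alpha|=R>0$ contains a set of positive length on which
\[
\limsup_{\lambda\in\sigma(-\Delta^\alpha_\Omega),\ |\lambda|\to\infty}\frac{|\Im\lambda|}{|\lambda|^{1/2}}\geq c|\alpha|.
\]
\end{theorem}

We begin in Section~\ref{sec:ball} with the ball, where the origin of the logarithm is visible. Section~\ref{sec:flow} introduces the semigroup which translates functions along the normals to $\Gamma$. In Section~\ref{sec:away} we apply its resolvent once to an eigenfunction, which suffices away from the imaginary axis. Near that axis we apply it a logarithmic number of times and assemble the resulting traces into an approximate eigenfunction of the Laplacian on $\Gamma$. This is done in Section~\ref{sec:near}, where Theorem~\ref{thm:main} and its corollary are proved. Sections~\ref{sec:constant} and~\ref{sec:lipschitz} contain the proofs of \eqref{eq:constant} and Theorem~\ref{thm:lipschitz}.

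Throughout we write $\alpha=a+\I b$. By complex conjugation we may assume $b\geq0$, so that $\Im\lambda=bs\geq0$. Unless we say otherwise, $c$ and $C$ are positive constants depending only on $\Omega$, and $A\asymp B$ means $cB\leq A\leq CB$.

\section{A first example: the ball}\label{sec:ball}

Let $\Omega$ be the unit ball, $b>0$, $\tilde\alpha=\alpha+1-d/2$ and $\mu\in\N_0+d/2-1$. Given $\eta>0$, put
\[
k_0^2=\mu^2+\eta^2,\qquad h=k_0^2/\eta^3\geq1/\eta .
\]
Let $f(\zeta)$ be a real multiple of the entire function $J_\mu(k_0\e^{\zeta/\eta})$, normalised by $f(0)^2+f'(0)^2=1$. Bessel's equation becomes
\begin{equation}\label{eq:bessel}
f''+(1+q)f=0,\qquad q(\zeta)=k_0^2\eta^{-2}(\e^{2\zeta/\eta}-1)=\cO(h|\zeta|)\quad\text{for }|\zeta|\leq\eta .
\end{equation}
By separation of variables, $\lambda=k_0^2\e^{2\zeta/\eta}$ is an eigenvalue whenever
\begin{equation}\label{eq:secular}
\eta f'(\zeta)+\tilde\alpha f(\zeta)=0.
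\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Take $\mu\in[K,K+1]$ and $\eta\in[\Lambda K^{2/3},3K]$, where $\Lambda$ is a large constant, so that $h\leq11\Lambda^{-3}$ is small. By \eqref{eq:bessel} and Gronwall's inequality along rays, there is $\zeta_*\in\R$ such that
\[
f(\zeta)=\cos(\zeta-\zeta_*)+\cO(h^{1/2}),\qquad f'(\zeta)=-\sin(\zeta-\zeta_*)+\cO(h^{1/2})\qquad\text{for }|\zeta|\leq\tfrac1{10}\log\tfrac1h .
\]
Set $R=|\tilde\alpha-\I\eta|/|\tilde\alpha+\I\eta|<1$ and suppose that $R\geq h^{1/10}$. The function $\tilde\alpha\cos(\zeta-\zeta_*)-\eta\sin(\zeta-\zeta_*)$ has a zero $\zeta_1$ with $|\Re\zeta_1|\leq\pi$ and $\Im\zeta_1=\frac12\log\frac1R$, and its modulus is $|\tilde\alpha+\I\eta|R^{1/2}|\sin(\zeta-\zeta_1)|$. It differs from the left-hand side of \eqref{eq:secular} by $\cO(|\tilde\alpha+\I\eta|h^{1/2})$. By Rouch\'e's theorem, \eqref{eq:secular} has a solution with $|\zeta-\zeta_1|<1$. Since $|\zeta|/\eta\leq h\log\frac1h$ is small, the corresponding eigenvalue satisfies $K^2/2\leq|\lambda|\leq20K^2$ and
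\begin{equation}\label{eq:ball-im}
bs=|\Im\lambda|\geq K^2|\Im\zeta|/\eta .
\end{equation}

First choose $\eta\in\{\Lambda K^{2/3},4\Lambda K^{2/3}\}$ with $|\tilde\alpha|/\eta\notin(1/2,2)$. Then $R\geq1/3$ and $|\zeta|\leq6$. The function $\Im(f'\bar f)$ vanishes on $\R$ and is uniformly Lipschitz on this disc. Hence, by \eqref{eq:secular},
\[
C|\Im\zeta|\geq|\Im(f'\bar f)(\zeta)|=\frac{b\eta}{\eta^2+|\tilde\alpha|^2}\bigl(|f(\zeta)|^2+|f'(\zeta)|^2\bigr)\geq\frac{b\eta}{2(\eta^2+|\tilde\alpha|^2)} .
\]
With \eqref{eq:ball-im} we get $s\geq cE_\alpha(K)$. This proves the theorem unless $L_\alpha(K)$ is large.

In that case $|\alpha|\leq2K$, and $L_\alpha(K)=\log(2+1/\varepsilon)$ with $\varepsilon=K^2/|\alpha|^3+|a|/|\alpha|$ small. We choose $\eta=b(1+\varepsilon^{1/20})$, which lies in the permitted range. Then $h\leq C\varepsilon$. Also $|\Re\tilde\alpha|\leq C\varepsilon b$, because $\varepsilon|\alpha|\geq1/4$. Thus $R\asymp\varepsilon^{1/20}$, so that $R\geq h^{1/10}$ and $\Im\zeta\geq\frac1{40}\log\frac1\varepsilon-C$. Now \eqref{eq:ball-im} gives $s\geq cK^2b^{-2}L_\alpha(K)$.
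\end{proof}

\begin{remark}\label{rem:equality}
The same formulae give the case of equality in Theorem~\ref{thm:constant}. By scaling it suffices to treat the unit ball. Fix $\alpha$, let $\mu\to\infty$, and take for $k_0$ the first positive zero of $J'_\mu$. Then $k_0=\mu+(2^{-1/3}\zeta_0+o(1))\mu^{1/3}$, see \cite[\S10.21(vii)]{NIST}. Therefore $\eta^2\sim2^{2/3}\zeta_0\mu^{4/3}$ and $h$ is bounded. By \eqref{eq:bessel}, $-f'(\zeta)/f(\zeta)=\zeta+\cO(\zeta^2)$ near $0$, uniformly in $\mu$. Thus \eqref{eq:secular} has a solution $\zeta=\tilde\alpha/\eta+\cO(\eta^{-2})$, for which $s\sim2k_0^2/\eta^2\sim(2|\lambda|)^{1/3}/\zeta_0$.
\end{remark}

\section{The normal flow}\label{sec:flow}

In Sections~\ref{sec:flow}--\ref{sec:constant}, $\Omega$ is at least $C^{1,1}$, $u$ is a normalised eigenfunction and $k=\sqrt{1+t}$. By elliptic regularity, $u\in H^2(\Omega)$ \cite[Section~2.4]{Grisvard}. We use $(\cdot,\cdot)$ and $\|\cdot\|$ in $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\Gamma$ in $L^2(\Gamma)$. We write $\gamma$ for the trace and set
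\[
\|w\|_k^2=\|w\|^2+k^{-2}\|\nabla w\|^2,\qquad \|f\|_{\Gamma,k}^2=\|f\|_\Gamma^2+k^{-2}\|\nabla_\Gamma f\|_\Gamma^2 .
\]
Note that $\|u\|_k\leq\sqrt2$. With $Q[v,w]=(\nabla v,\nabla w)-\lambda(v,w)$, the eigenvalue equation and its conjugate read
\begin{equation}\label{eq:weak}
Q[u,\phi]=-\alpha\langle\gamma u,\gamma\phi\rangle,\qquad
Q[\phi,u]=-\bar\alpha\langle\gamma\phi,\gamma u\rangle-2\I bs\,(\phi,u),\qquad\phi\in H^1(\Omega).
\end{equation}

\subsection{Translating an eigenfunction}
Let $S=\rd\nu\in L^\infty$ be the shape operator of $\Gamma$. For small $\delta>0$ we have $\delta\|S\|_\infty\leq1/2$, and $(x,y)\mapsto x-y\nu(x)$ is a bi-Lipschitz map of $\Gamma\times[0,\delta]$ onto a collar of $\Gamma$; see \cite[Section~4]{Federer}. In these coordinates the volume element is $m\,\rd\sigma\,\rd y$, and
\begin{equation}\label{eq:metric}
|\nabla w|^2=|\partial_yw|^2+G\nabla_\Gamma w\cdot\nabla_\Gamma\bar w,\qquad m=\det(I-yS),\quad G=(I-yS)^{-2}.
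\end{equation}
These coefficients are merely bounded in $x$, but they are smooth in $y$, and we shall differentiate them only in $y$.

Fix a smooth $\theta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\delta/2]$ and to $0$ on $[3\delta/4,\infty)$. Then $X=\theta(y)\partial_y$ is a Lipschitz vector field on $\Omega$ with $|X|\leq1$ and $X=-\nu$ on $\Gamma$. Let $\varphi_\tau$, $\tau\geq0$, be the flow of $\dot y=\theta(y)$. Define $T_\tau w(x,y)=w(x,\varphi_\tau(y))$ in the collar and $T_\tau w=w$ elsewhere. This is a strongly continuous semigroup on $L^2(\Omega)$ and on $H^1(\Omega)$, with generator $X$, and
\[
\|T_\tau w\|\leq C\e^{C\tau}\|w\|,\qquad\|T_\tau w\|_k\leq C\e^{C\tau}\|w\|_k .
\]
Since $Xu\in H^1(\Omega)$, the map $\tau\mapsto T_\tau u$ is $C^1$ with values in $H^1(\Omega)$.

The flow maps $\Omega$ onto $\Omega_\tau=\{x\in\Omega:\dist(x,\Gamma)>\varphi_\tau(0)\}$. We define forms $Q_\tau$ on $H^1(\Omega)$ by
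\[
Q_\tau[T_\tau v,T_\tau w]=\int_{\Omega_\tau}\nabla v\cdot\nabla\bar w-\lambda v\bar w\,\rd x .
\]
Their coefficients in the collar are $m/\varphi_\tau'$, $m\varphi_\tau'G$ and $m\varphi'_\tau$, where $m$ and $G$ are evaluated at $\varphi_\tau(y)$ and $\varphi'_\tau=\partial_y\varphi_\tau=\exp\int_0^\tau\theta'(\varphi_r)\,\rd r$. Hence $Q_0=Q$ and
\begin{equation}\label{eq:Qder}
|\partial_\tau^jQ_\tau[v,w]|\leq C\e^{C\tau}\bigl(\|\nabla v\|\|\nabla w\|+|\lambda|\|v\|\|w\|\bigr),\qquad0\leq j\leq6 .
\end{equation}
Put $U(\tau)=\gamma T_\tau u$, so that $U'(\tau)=\gamma T_\tau Xu$ and $U'(0)=\alpha U(0)$. Let $m_\tau$ be the value of $m/\theta$ at $y=\varphi_\tau(0)$. As $\theta(\varphi_\tau(0))=\varphi'_\tau(0)$, we have $m_0=1$ and $\|\partial^j_\tau m_\tau\|_\infty\leq C\e^{C\tau}$ for $j\leq6$. Green's formula on $\Omega_\tau$ gives
\begin{equation}\label{eq:green}
Q_\tau[T_\tau u,\phi]+\langle m_\tau U'(\tau),\gamma\phi\rangle=0,\qquad\phi\in H^1(\Omega).
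\end{equation}
Integration in $y$ yields the trace inequalities
\begin{equation}\label{eq:trace}
\|\gamma w\|_\Gamma^2\leq Ck\|w\|_k^2,\qquad
\|\gamma w\|^2_{\Gamma,k}\leq C\|w\|_k\bigl(\|w\|_k+\|Xw\|_k\bigr),
\end{equation}
the second one for $w,Xw\in H^1(\Omega)$. In particular, $\|U(\tau)\|_\Gamma\leq C\e^{C\tau}k^{1/2}$.

We fix $\omega=\omega(\Omega)\geq1$ so large that $\e^{\omega\tau}$ dominates the finitely many products of factors $\e^{C\tau}$ used below, and that $m\theta\geq\e^{-2\omega\tau}$ at $y=\varphi_\tau(0)$. The substitution $y=\varphi_\tau(0)$ then shows that
\begin{equation}\label{eq:mass}
\int_0^\infty\e^{-2\omega\tau}\|U(\tau)\|_\Gamma^2\,\rd\tau\leq\|u\|^2=1 .
\end{equation}

\begin{lemma}\label{lem:apriori}
We have $s=-2\Re(Xu,u)+\cO(1)\leq2k+C$ and $|\lambda|\leq Ck^2$.
\end{lemma}

\begin{proof}
The first statement is the divergence theorem for $|u|^2X$, as in \cite[Section~6]{BKL}. For the second, let $\chi=\min\{1,\dist(\cdot,\Gamma)/\varepsilon\}$ with $\varepsilon=c/k$. For small $c$, the bound on $U$ gives $\int\chi|u|^2\geq1/2$. Taking $\phi=\chi u$ in \eqref{eq:weak}, we obtain $|\lambda|/2\leq t+\sqrt t/\varepsilon$.
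\end{proof}

\subsection{Reduction to a Dirichlet problem}
On a half-line, it is classical that $\partial_y-\alpha$ turns the Robin condition into the Dirichlet condition. Accordingly, we put
\[
v=Xu-\alpha u\in H^1_0(\Omega),\qquad D=\dist(\lambda,[0,\infty)),\qquad D'=\dist(\lambda+\alpha^2,[0,\infty)),
\]
and $W=k(1+|\lambda|)^{1/2}\leq Ck^2$. Observe that
\begin{equation}\label{eq:D}
bs\leq D\leq|\alpha|s,\qquad b|s+2a|\leq D'.
\end{equation}
The distance in \eqref{eq:main2} is $D$ if $a\geq0$, and $\min\{D,D'\}$ if $a<0$.

\begin{lemma}\label{lem:dirichlet}
We have
\begin{equation}\label{eq:dirichlet}
D\|v\|\leq CW,\qquad D|s+2a|\leq CW,\qquad DD'\leq C|\alpha|W .
\end{equation}
If $|\alpha|\leq2k$, then in addition
\begin{equation}\label{eq:U}
\|U(\tau)\|_{\Gamma,k}\leq C\e^{C\tau}k^{1/2},\qquad\|U'(\tau)\|_\Gamma\leq C\e^{C\tau}k^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $l^2=1+|\lambda|$ and $V=\|\nabla v\|+l\|v\|$. Take $\phi=v$ in \eqref{eq:green} and differentiate at $\tau=0$. Since also $Q[u,v]=0$, we get from \eqref{eq:Qder} and $l\leq Ck$ that
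\begin{equation}\label{eq:Qv}
|Q[v,v]|=\bigl|\partial_\tau Q_\tau[u,v]|_{\tau=0}\bigr|\leq CkV .
\end{equation}
For $x\geq0$ we have $|x-\lambda|\geq D(x+l^2)/(3l^2)$, as one sees by treating $x\leq2l^2$ and $x>2l^2$ separately. Thus $|Q[v,v]|\geq DV^2/(6l^2)$, so $DV\leq Ckl^2$ and $D\|v\|\leq CW$.

By Lemma~\ref{lem:apriori}, $s+2a=-2\Re(v,u)+\cO(1)$. As $D\leq l^2\leq CW$, the second inequality follows. The third follows from the first two, because
\[
\lambda+\alpha^2=t-|\alpha|^2+\alpha(s+2a),\qquad t\geq\|v+\alpha u\|^2\geq|\alpha|^2-2|\alpha|\|v\| .
\]
If $|\alpha|\leq2k$, then $\|v\|\leq3k$, and \eqref{eq:Qv} gives $\|\nabla v\|\leq Ck^2$. Hence $\|Xu\|_k\leq Ck$, and \eqref{eq:trace} implies \eqref{eq:U}.
\end{proof}

\section{Estimates away from the imaginary axis}\label{sec:away}

We first show that the correlation $\langle U(\tau),U(0)\rangle$ behaves like $s\e^{\alpha\tau}$, in the sense of Laplace transforms.

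\begin{lemma}\label{lem:laplace}
For $r=\Re z\geq2\omega$, let $w=\int_0^\infty\e^{-z\tau}T_\tau u\,\rd\tau$ and $F(z)=\langle\gamma w,\gamma u\rangle$. Then
\begin{equation}\label{eq:F1}
\bigl|(z-\bar\alpha)F(z)-s-2\I bs\,(w,u)\bigr|\leq Cr^{-2}\bigl(k^2+|z|\sqrt{sk}\bigr).
\end{equation}
If moreover $a\leq r/2$, then
\begin{equation}\label{eq:F2}
\Bigl|F(z)-\frac{s}{z-\alpha}\Bigr|\leq Cr^{-3}\bigl(k^2+|z|\sqrt{sk}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi=u$ in \eqref{eq:green} and integrate against $\e^{-z\tau}$. Replacing $Q_\tau$ by $Q$ costs $\cO(k^2/r^2)$ by \eqref{eq:Qder}. After an integration by parts, replacing $m_\tau$ by $1$ costs at most
\[
C\sqrt{sk}\int_0^\infty(1+|z|\tau)\e^{-(r-\omega)\tau}\,\rd\tau\leq Cr^{-2}|z|\sqrt{sk}.
\]
What remains is $Q[w,u]+zF(z)-s$, and \eqref{eq:weak} gives \eqref{eq:F1}.

Next, $(z-\alpha)w=u+\int_0^\infty\e^{-z\tau}T_\tau v\,\rd\tau$. By \eqref{eq:D} and \eqref{eq:dirichlet},
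\[
bs\,\bigl|(z-\alpha)(w,u)-1\bigr|\leq CD\|v\|/r\leq Ck^2/r .
\]
We insert this into \eqref{eq:F1}. Since $s+2\I bs/(z-\alpha)=s(z-\bar\alpha)/(z-\alpha)$ and $|z-\alpha|,|z-\bar\alpha|\geq r/2$, we obtain \eqref{eq:F2}.
\end{proof}

\begin{proposition}\label{prop:away}
\begin{enumerate}
\item If $a>0$ and $|\alpha|\leq2\max\{k,a\}$, then $a^2s\leq Ck^2$.
\item If $|\alpha|\leq2k$, then $s\leq2a_-+Ck^2/(a^2+k^{4/3})$.
\item If $a<-b/80$, then $\min\{D,D'\}\leq CW/|\alpha|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) As $s\leq Ck$, we may assume $a\geq2\omega$. Take $z=\bar\alpha$ in \eqref{eq:F1}. We have $\|w\|\leq C/a$, and $bs\leq D\leq Ck^2/a$ by \eqref{eq:dirichlet}. Thus $a^2s\leq Ck^2+Ca\sqrt{sk}$, which implies the claim.

(2) We first show that
\begin{equation}\label{eq:cubic}
s^2(s+2a)\leq Ck^2\qquad\text{if }a\leq s/4 .
\end{equation}
We may assume $s\geq2\omega$ and $s+2a>0$. Take $z=r+\I b$ with $r=s/2+\omega$, so that $|z|\leq Ck$. By \eqref{eq:mass} and the Cauchy--Schwarz inequality, $\|\gamma w\|_\Gamma^2\leq1/s$, whence $|F(z)|\leq1$. Since $z-\alpha=r-a\in(0,2s)$, \eqref{eq:F2} gives $s\leq r-a+Ck^2/s^2$. This is \eqref{eq:cubic}, as $\omega\leq Ck^2/s^2$.

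If $a\leq0$ and $x:=s-2|a|>0$, then $s\geq\max\{x,|a|\}$. So \eqref{eq:cubic} gives both $x^3\leq Ck^2$ and $a^2x\leq Ck^2$. If $a>0$, then $a^2s\leq Ck^2$ by (1), while $s^3\leq Ck^2$ follows from \eqref{eq:cubic} if $s\geq4a$ and from (1) otherwise.

(3) Here $|a|\asymp|\alpha|$, and we use \eqref{eq:dirichlet}. If $s\leq|a|$, then $|s+2a|\geq|a|$ and so $D\leq CW/|a|$. Let $s>|a|$. If $\Re(\lambda+\alpha^2)\geq0$, then $D'=b|s+2a|\leq D|s+2a|/s\leq CW/|a|$. Otherwise $D\geq\max\{b|a|,a^2-b^2\}\geq a^2/2$, and hence $D'\leq C|\alpha|W/a^2$.
\end{proof}

\section{Estimates near the imaginary axis}\label{sec:near}

Proposition~\ref{prop:away}(2) has $a^2$ where Theorem~\ref{thm:main} requires $|\alpha|^2$. The next result closes this gap, and its exponential term is the source of the logarithm.

\begin{proposition}\label{prop:near}
There are constants $M,c_0,C>0$ such that, if
\begin{equation}\label{eq:regime}
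|a|\leq b/80,\qquad|\alpha|\leq2k,\qquad b^3\geq Mk^2,\qquad sb^2\geq Mk^2,
\end{equation}
then
\[
D'\leq C\Bigl(\frac{k^2}{b}+b^2\e^{-c_0sb^2/k^2}\Bigr).
\]
\end{proposition}

The idea is as follows. On a half-space, the integral $\int_0^\infty\e^{\alpha\tau}U(\tau)\,\rd\tau$ would formally solve $-\Delta_\Gamma g=(\lambda+\alpha^2)g$. We replace this value of the Laplace transform of $U$ by a Taylor polynomial about a nearby point $z$. The sign of $\Im z$ lets us bound the Taylor coefficients by an energy estimate.

\begin{proof}
We shall choose $c_0$ small and then $M$ large. By \eqref{eq:regime}, $b,s\geq M/4$. So we may assume that $b$ is large, $s\geq1$ and $\sqrt k\leq b\leq2k$. Put
\[
r=b/20,\qquad z=r-\I b,\qquad N=\bigl\lfloor\min\{\log b,\ c_0sb^2/k^2\}\bigr\rfloor\geq20 .
\]
For $n\geq1$ let $e_n(\tau)=\tau^{n-1}\e^{-z\tau}/(n-1)!$ and
\[
w_n=(z-X)^{-n}u=\int_0^\infty e_nT_\tau u\,\rd\tau,\qquad p_n=\gamma w_n=\int_0^\infty e_nU\,\rd\tau,\qquad q_n=\gamma Xw_n=\int_0^\infty e_nU'\,\rd\tau .
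\]
Also set $w_0=u$, $p_0=\gamma u$ and $q_0=\alpha p_0$. For $n\geq1$ we have
\begin{equation}\label{eq:rec}
Xw_n=zw_n-w_{n-1},\qquad q_n=zp_n-p_{n-1},\qquad\|w_n\|_k\leq Cb^{-1}\|w_{n-1}\|_k .
\end{equation}
We expand all $\tau$-dependent coefficients to fifth order at $\tau=0$. The Taylor terms are handled by the identity $\tau^je_n=n(n+1)\cdots(n+j-1)e_{n+j}$. For the remainders we use that, as $20^N\leq b^3$,
\begin{equation}\label{eq:rem}
\int_0^\infty\tau^6|e_n|\e^{\omega\tau}\,\rd\tau\leq Cn^6(r-\omega)^{-n-6}\leq Cn^6\,20^nb^{-n-6}\leq Cb^{-n-2},\qquad1\leq n\leq N .
\end{equation}

\emph{Step 1: the energy estimate.} Let $A_n=(2/b)^n\sqrt s$. We claim that for $1\leq n\leq N$,
\begin{equation}\label{eq:step1}
\|p_n\|_\Gamma\leq A_n,\qquad\|q_n\|_\Gamma\leq CbA_n,\qquad\|p_n\|_{\Gamma,k}\leq C\sqrt b\,A_n .
\end{equation}
Integrate \eqref{eq:green} against $e_n$. By \eqref{eq:rec} and \eqref{eq:trace}, for $1\leq j\leq5$ we have $\|w_{n+j}\|_k\leq Cb^{-j}\|w_n\|_k$ and $\|q_{n+j}\|_\Gamma\leq C\sqrt k\,b^{1-j}\|w_n\|_k$. Together with \eqref{eq:Qder}, \eqref{eq:U} and \eqref{eq:rem}, this gives
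\[
\bigl|Q[w_n,\phi]+\langle q_n,\gamma\phi\rangle\bigr|\leq Ck^2\Bigl(\frac nb\|w_n\|_k+b^{-n-2}\Bigr)\|\phi\|_k .
\]
Take $\phi=w_n$. Then $Z=\|\nabla w_n\|^2-\lambda\|w_n\|^2+z\|p_n\|^2_\Gamma$ satisfies
\[
|Z|\leq\|p_{n-1}\|_\Gamma\|p_n\|_\Gamma+Ck^2\frac nb\|w_n\|^2_k+Ck^2b^{-n-2}\|w_n\|_k .
\]
Let $|\lambda|\leq C'k^2$ as in Lemma~\ref{lem:apriori}, and put $\varepsilon=bs/(2C'k^2)\leq1/2$. Since $\Im\lambda=bs$, $\Im z=-b$ and $r>0$,
\[
\tfrac32|Z|\geq-\Im Z+\varepsilon\Re Z\geq c\,bs\|w_n\|_k^2+b\|p_n\|_\Gamma^2 .
\]
We have $k^2n/b\leq c_0bs$, so the second term in the bound for $|Z|$ can be absorbed if $c_0$ is small. To the third we apply Young's inequality and $k^4/(bs)\leq sb^3$. The result is
\begin{equation}\label{eq:energy}
c\,bs\|w_n\|_k^2+b\|p_n\|_\Gamma^2\leq\tfrac32\|p_{n-1}\|_\Gamma\|p_n\|_\Gamma+Cb^{-1}A_n^2 .
\end{equation}
Now $\|p_0\|_\Gamma=A_0$. If $\|p_{n-1}\|_\Gamma\leq A_{n-1}=bA_n/2$, then $x=\|p_n\|_\Gamma/A_n$ satisfies $x^2\leq\frac34x+Cb^{-2}$, so $x\leq1$. This proves the first bound in \eqref{eq:step1}, and the second follows from \eqref{eq:rec}. Moreover, \eqref{eq:energy} gives $\|w_n\|_k\leq CA_n$, which also holds for $n=0$. The third bound then follows from \eqref{eq:trace} and \eqref{eq:rec}.

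\emph{Step 2: an equation on the boundary.} For $f,\psi\in H^1(\Gamma)$ let
\[
B_\tau[f,\psi]=\int_\Gamma\theta m\,\bigl(G\nabla_\Gamma f\cdot\nabla_\Gamma\bar\psi-\lambda f\bar\psi\bigr)\,\rd\sigma,
\]
with the coefficients evaluated at $y=\varphi_\tau(0)$. Then $|\partial_\tau^jB_\tau[f,\psi]|\leq C\e^{C\tau}k^2\|f\|_{\Gamma,k}\|\psi\|_{\Gamma,k}$ for $j\leq6$. By \eqref{eq:metric}, the equation $-\Delta u=\lambda u$ implies $\frac{\rd}{\rd\tau}\langle m_\tau U',\psi\rangle=B_\tau[U,\psi]$. Integrating against $e_n$, we get
\[
\int_0^\infty e_nB_\tau[U,\psi]\,\rd\tau=\langle z\tilde q_n-\tilde q_{n-1},\psi\rangle,\qquad\tilde q_n:=\int_0^\infty e_nm_\tau U'\,\rd\tau,\quad\tilde q_0:=q_0 .
\]
Let $1\leq n\leq N-5$. By Taylor expansion, \eqref{eq:U}, \eqref{eq:rem} and \eqref{eq:step1},
\[
\|\tilde q_n-q_n\|_\Gamma\leq CnA_n+Ck^{3/2}b^{-n-2}\leq Cnk^2b^{-2}A_n .
\]
We expand $B_\tau$ in the same way. Its remainder contributes at most $Ck^{5/2}b^{-n-2}\|\psi\|_{\Gamma,k}\leq Ck^2b^{-1}A_n\|\psi\|_{\Gamma,k}$. Therefore
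\begin{equation}\label{eq:tangential}
\bigl|B_0[p_n,\psi]-\langle zq_n-q_{n-1},\psi\rangle\bigr|\leq Ck^2\Bigl(\frac nbA_n+\sum_{j=1}^5n^j\|p_{n+j}\|_{\Gamma,k}\Bigr)\|\psi\|_{\Gamma,k}.
\end{equation}
By \eqref{eq:step1}, the bracket is at most $Cnb^{-1/2}A_n\leq CA_n$. Taking $\psi=p_n$, we find $\|\nabla_\Gamma p_n\|_\Gamma^2\leq Ck^2A_n(A_n+\|p_n\|_{\Gamma,k})$. This improves the last bound in \eqref{eq:step1} to
\begin{equation}\label{eq:pn}
\|p_n\|_{\Gamma,k}\leq CA_n,\qquad1\leq n\leq N-5 .
\end{equation}
Returning to \eqref{eq:tangential} and writing $N'=N-10$, we conclude that
\begin{equation}\label{eq:step2}
\bigl|B_0[p_n,\psi]-\langle zq_n-q_{n-1},\psi\rangle\bigr|\leq Ck^2\frac nbA_n\|\psi\|_{\Gamma,k},\qquad1\leq n\leq N'.
\end{equation}

\emph{Step 3: the approximate eigenfunction.} Let $\varrho=z+\alpha=r+a\in(0,b/16]$ and
\[
g=\sum_{n=1}^{N'}\varrho^{n-1}p_n .
\]
Since $\varrho^{n-1}A_n\leq2\cdot8^{1-n}\sqrt s/b$, \eqref{eq:pn} gives $\|g\|_{\Gamma,k}\leq C\sqrt s/b$, and \eqref{eq:step1} gives $\|g-p_1\|_\Gamma\leq\frac27\sqrt s/b$. On the other hand, $|z-\alpha|\leq2.1b$. So by \eqref{eq:F2} and \eqref{eq:regime}, for large $M$,
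\[
\sqrt s\,\|p_1\|_\Gamma\geq|F(z)|\geq\frac{s}{2.1b}-\frac{Ck^2}{b^3}\geq\frac{3s}{7b}.
\]
Hence $\|g\|_\Gamma\geq\sqrt s/(7b)$.

Because $z=\varrho-\alpha$, any sequence $(x_n)$ satisfies
\[
\sum_{n=1}^{N'}\varrho^{n-1}(zx_n-x_{n-1})=-\alpha\sum_{n=1}^{N'}\varrho^{n-1}x_n+\varrho^{N'}x_{N'}-x_0 .
\]
We apply this to $(q_n)$ and then to $(p_n)$. The terms with index $0$ cancel by the boundary condition $q_0=\alpha p_0$, and we are left with
\[
\sum_{n=1}^{N'}\varrho^{n-1}(zq_n-q_{n-1})=\alpha^2g+\varrho^{N'}(q_{N'}-\alpha p_{N'}).
\]
The last term has norm at most $Cb\,8^{-N}\sqrt s$. Summing \eqref{eq:step2} with weights $\varrho^{n-1}$ and $\psi=g$, we obtain
\[
D'\|g\|_\Gamma^2\leq\bigl|\|\nabla_\Gamma g\|_\Gamma^2-(\lambda+\alpha^2)\|g\|_\Gamma^2\bigr|\leq C\Bigl(\frac{k^2}{b^2}+b\,8^{-N}\Bigr)\frac sb .
\]
Thus $D'\leq C(k^2/b+b^28^{-N})$. Finally, $8^{-N}\leq8(b^{-1}+\e^{-c_0sb^2/k^2})$ and $b\leq4k^2/b$.
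\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $E=E_\alpha(k)$ and $L=L_\alpha(k)\geq\log2$. There are four cases.

\emph{Case 1: $|\alpha|>2k$.} Here $E\asymp k^2/|\alpha|^2$ and $\|v\|\geq|\alpha|/2$. So $D\leq Ck^2/|\alpha|$ by \eqref{eq:dirichlet}, which gives \eqref{eq:main2}. If $b\geq|a|$, then $s\leq D/b\leq CE$. If $a>b$, then $s\leq CE$ by Proposition~\ref{prop:away}(1). If $a<-b$, then $s\leq2k+C\leq\sqrt2|a|+C$. This is at most $2|a|$ unless $|\alpha|\leq C$, and in that event $s\leq C\leq CE$.

From now on let $|\alpha|\leq2k$.

\emph{Case 2: $|\alpha|^3\leq2Mk^2$.} Here $E\asymp k^{2/3}$ and $|a|\leq CE$. Proposition~\ref{prop:away}(2) gives $s\leq CE$, and \eqref{eq:main2} follows from $D\leq|\alpha|s$.

\emph{Case 3: $|\alpha|^3>2Mk^2$ and $|a|>b/80$.} Here $E\asymp k^2/a^2$, so Proposition~\ref{prop:away}(2) gives \eqref{eq:main1}. Inequality \eqref{eq:main2} follows from $D\leq|\alpha|s$ if $a>0$, and from Proposition~\ref{prop:away}(3) if $a<0$.

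\emph{Case 4: $|\alpha|^3>2Mk^2$ and $|a|\leq b/80$.} Put $E_0=k^2/b^2\asymp E$ and note that $\e^{-L}\leq C(E_0+|a|)/b$. Let $C_0$ be a large constant. If $s\leq C_0E_0L$, both assertions hold, again by $D\leq|\alpha|s$. Otherwise \eqref{eq:regime} is satisfied, and $\e^{-c_0s/(2E_0)}\leq\e^{-L}$. By \eqref{eq:D} and Proposition~\ref{prop:near},
\begin{equation}\label{eq:last}
|s+2a|\leq D'/b\leq CE_0+Cb\,\e^{-L}\e^{-c_0s/(2E_0)}\leq CE_0+C|a|\e^{-c_0s/(2E_0)},
\end{equation}
with $C$ independent of $C_0$. For large $C_0$ the right-hand side is at most $s/4+|a|/2$, which forces $-s\leq a<0$. But then $|a|\e^{-c_0s/(2E_0)}\leq s\e^{-c_0s/(2E_0)}\leq CE_0$. So \eqref{eq:last} gives $s\leq2a_-+CE$ and $\dist(\lambda,\Sigma_\alpha)\leq D'\leq C|\alpha|E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
With $x=|\alpha|k^{-2/3}$ we have
\[
|\alpha|E_\alpha(k)L_\alpha(k)\leq Ck^{4/3}\,\frac{x\log(2+x^3)}{1+x^2}\leq Ck^{4/3}.
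\]
This settles the case $t\leq3(1+|\lambda|)$. Otherwise $\alpha s=\lambda-t$ shows that $as\leq-2t/3$ and $bs\leq t/3$. Hence $a<-b$, and $|\alpha|\geq ck$ because $s\leq Ck$. Proposition~\ref{prop:away}(3) now gives $\dist(\lambda,\Sigma_\alpha)\leq C(1+|\lambda|)^{1/2}$.
\end{proof}

\section{On the optimal constant}\label{sec:constant}

In this section $\Omega$ is $C^2$ and $\alpha$ is fixed. Constants may depend on $\alpha$, and limits are taken as $k\to\infty$, so that $\lambda=k^2+\cO(k)$. Like \cite{BHT,HT}, we use an identity of Rellich type. To lose nothing in the constant, we first remove the high normal frequencies of $u$, and we then build the multiplier from the Airy function.

\begin{lemma}\label{lem:filter}
There exist $\ell\in[k^{-1},k^{-3/4}]$ and a function $w$ on the collar, with $w$ and $w':=\partial_yw$ in $H^1$, such that
\[
\|w\|\leq1+o(1),\qquad\|w\|_k\leq C,\qquad\|w'\|_k=o(1/\ell),\qquad\|\gamma w\|^2_\Gamma\geq s-Ck^{1/2},
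\]
and $|Q[w,\phi]|\leq C\ell k^2\|\phi\|_k$ for all $\phi\in H^1(\Omega)$ supported in $\{y\leq\delta/4\}$.
\end{lemma}

\begin{proof}
Extend $\theta u$ to an even function $\tilde u$ of $y\in\R$. Let $j\in C_c^\infty(-1,1)$ be even and nonnegative with integral $1$, let $j_\ell=\ell^{-1}j(\cdot/\ell)$, and let $w=j_\ell*\tilde u$ be the convolution in $y$. The first two bounds follow from Minkowski's inequality, as $m$ is Lipschitz in $y$. By Plancherel's theorem in $y$,
\[
\int_0^\infty\|\ell\,\partial_y(j_\ell*\tilde u)\|_k^2\,\frac{\rd\ell}{\ell}\leq C\|u\|_k^2 .
\]
So there is $\ell\in[k^{-1},k^{-3/4}]$ with $\ell\|w'\|_k\leq C(\log k)^{-1/2}$.

Extend $\phi$ and the coefficients in \eqref{eq:metric} evenly as well. The coefficients remain Lipschitz in $y$, so moving the convolution onto $\phi$ gives $Q[w,\phi]=Q[u,j_\ell*\phi]+\cO(\ell k^2\|\phi\|_k)$. By \eqref{eq:weak} and \eqref{eq:trace}, the first term is $\cO(k\|\phi\|_k)$, and $k\leq\ell k^2$.

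Finally, \eqref{eq:green} with $\phi=u$, together with \eqref{eq:weak} and \eqref{eq:U}, gives $\langle U'(\tau),\gamma u\rangle=\cO(k+k^2\tau)$ for $\tau\leq\ell$. Hence $\langle\gamma w,\gamma u\rangle=s+\cO(k^2\ell^2)$, and $\|\gamma w\|_\Gamma^2\geq2\Re\langle\gamma w,\gamma u\rangle-s\geq s-Ck^{1/2}$.
\end{proof}

For $y\geq0$ define
\[
R(y)=\frac{\Ai'(y-\zeta_0)}{\Ai(y-\zeta_0)},\qquad H=\zeta_0+R',\qquad P=-2RH'-\tfrac12H'' .
\]
Then $R(0)=0$ and $R'=y-\zeta_0-R^2$, so $H(0)=0$. The zeros $a_n$ of $\Ai$ are real and less than $-\zeta_0$, so Hadamard's factorisation gives $H'=R''=2\sum_n(y-\zeta_0-a_n)^{-3}>0$. Differentiating the equation for $R$, we find $P=R'^2-RR''$ and $P'=R'+2R^2R''$. Thus
\begin{equation}\label{eq:airy}
P(0)=\zeta_0^2,\qquad H+2R^2H'-P'=\zeta_0 .
\end{equation}
The asymptotic expansion $R\sim-\sqrt y$ may be differentiated, and it shows that $H$, $H'$, $H''$ and $P$ are bounded.

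\begin{proof}[Proof of Theorem~\ref{thm:constant}]
In view of Remark~\ref{rem:equality}, only \eqref{eq:constant} remains to be shown. Fix $\kappa'>\kappa$. Choose a smooth function $\chi(y)\in[0,1]$ with $\chi(0)=1$, supported so close to $0$ in $[0,\delta/4)$ that $\partial_yG=2S(I-yS)^{-3}\leq2\kappa'G$ on its support. Let $\mu^3=2\kappa'\Re\lambda$, so that $\mu\asymp k^{2/3}$. Below, $H$, $R$, $P$ and their derivatives are evaluated at $\mu y$, and integrals are taken with respect to $m\,\rd\sigma\,\rd y$.

Let $w$ be as in Lemma~\ref{lem:filter} and put $\mathcal E=|\nabla w|^2-\Re\lambda\,|w|^2$. For real Lipschitz $f$ supported in $\{y\leq\delta/4\}$, the choice $\phi=fw$ gives
\begin{equation}\label{eq:equip}
\int f\mathcal E=-\Re\int\bar w\,\nabla f\cdot\nabla w+\cO\bigl(\ell k^2\|f\|_\infty+\ell k\|\nabla f\|_\infty\bigr).
\end{equation}
Hence $\int\psi H\mathcal E=o(k^2)$ for each fixed Lipschitz $\psi$ supported in $\{y<\delta/4\}$. Since $\int|\mathcal E|\leq Ck^2$, this extends to continuous $\psi$ by uniform approximation. As $\mu\ell\to0$, \eqref{eq:equip} also yields
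\begin{equation}\label{eq:equip2}
\int\mu\chi H'\mathcal E=-\tfrac12\mu^2\int\chi H''\,\partial_y|w|^2+o(k^2).
\end{equation}

Now let $h(y)=\chi(y)H(\mu y)$. By Lemma~\ref{lem:filter}, $Q[w,hw']=o(k^2)$ and $\|w'\|=o(k)$. We take twice the real part and integrate by parts in $y$. As $h(0)=0$ and $\Im\lambda=\cO(k)$, we obtain
\[
\int2h'|w'|^2-h\,\partial_yG\,\nabla_\Gamma w\cdot\nabla_\Gamma\bar w-\Bigl(h'+h\frac{\partial_ym}{m}\Bigr)\mathcal E=o(k^2).
\]
Here $h'=\mu\chi H'+\chi'H$, and $\int\chi'H|w'|^2=o(k^2)$. The function $\psi=\chi'+\chi\partial_ym/m$ is continuous because $\Gamma$ is $C^2$, so $\int\psi H\mathcal E=o(k^2)$. Furthermore,
\[
\int h\,\partial_yG\,\nabla_\Gamma w\cdot\nabla_\Gamma\bar w\leq2\kappa'\int\chi H|\nabla w|^2=\mu^3\int\chi H|w|^2+o(k^2).
\]
Combining these facts with \eqref{eq:equip2}, we arrive at
\[
\int\chi\Bigl(2\mu H'|w'|^2+\tfrac12\mu^2H''\,\partial_y|w|^2-\mu^3H|w|^2\Bigr)\leq o(k^2).
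\]
Since $H'>0$ and $|w'|^2\geq\mu R\,\partial_y|w|^2-\mu^2R^2|w|^2$, it follows that
\[
-\mu^2\int\chi P\,\partial_y|w|^2\leq\mu^3\int\chi(H+2R^2H')|w|^2+o(k^2).
\]
We integrate by parts once more. Derivatives falling on $\chi m$ contribute $\cO(\mu^2)$, and \eqref{eq:airy} gives
\[
\mu^2\zeta_0^2\|\gamma w\|_\Gamma^2\leq\mu^3\zeta_0\|w\|^2+o(\mu^3).
\]
By Lemma~\ref{lem:filter}, $s\leq(1+o(1))\mu/\zeta_0$. Letting $\kappa'\downarrow\kappa$ completes the proof.
\end{proof}

\section{Lipschitz domains}\label{sec:lipschitz}

It suffices to prove Theorem~\ref{thm:lipschitz} for $d=2$. Indeed, the spectrum on $\Omega\times(0,1)^{d-2}$ contains a translate of the spectrum on $\Omega$. We use the domains
\[
\Omega_f=\{(x_1,x_2):|x_1|<1,\ f(x_1)<x_2<1\},
\]
where $f:[-1,1]\to[-1/2,0]$ vanishes for $|x_1|\geq1/2$ and has Lipschitz constant at most $M_0$, an absolute constant fixed below. Let $\mathcal F$ be the set of these $f$, with the complete metric of $W^{1,1}$. The domains $\Omega_f$ are uniformly bi-Lipschitz images of a rectangle. So, for $K\geq1$, each has at most $CK^2$ Neumann eigenvalues in $[0,K^2]$.

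\begin{lemma}\label{lem:stable}
For fixed $\alpha$, the eigenvalues of $-\Delta^\alpha_{\Omega_f}$ depend continuously on $f\in\mathcal F$.
\end{lemma}

\begin{proof}
Transplant the problems to $\Omega_0$ by maps which are affine in $x_2$. If $f_j\to f$, then the coefficients of the forms converge boundedly and in measure, both in the interior and on the boundary. After a fixed shift the forms are uniformly coercive. If the right-hand sides converge weakly in $L^2$, the solutions are therefore bounded in $H^1$, and each weak limit solves the limiting problem. By Rellich's theorem they converge in $L^2$. This implies norm convergence of the compact resolvents, and hence the claim \cite[Section~IV.3.5]{Kato}.
\end{proof}

\subsection{A corrugated pocket}
We trap a wave along a periodic piece of boundary by means of an antisymmetry, as is done for waveguides in \cite{ELV}. For $p>0$ and integers $n\geq p$, let $\mu_n(p)$ be the minimum of $\int|\nabla\phi|^2\big/\int\e^{2\eta/n}\phi^2$ over the nonzero $H^1$ functions on the cell
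\[
\{(\xi,\eta):0<\xi<\pi/2,\ -p\cos^2\xi<\eta<n\log2\}
\]
which vanish for $\xi=\pi/2$ and for $\eta=n\log2$. It is continuous in $p$. The test function $\eta_-$ gives $\mu_n(p)\leq C/p^2$, so we can fix $p_0$ with $\mu_n(p)\leq1/8$ for $p\geq p_0$. The weight is at most $4$, so Poincar\'e's inequality on the untruncated cell gives $\mu_n(p_0)\geq c_*>0$ for all $n$. We fix $p_1>p_0$ with $\mu_n(p_1)\leq c_*/2$ for all $n\geq p_1$. Finally, we fix an integer $n_0\geq4$ such that $\vartheta_0=\pi/n_0$ satisfies $\vartheta_0+\arctan p_1<\pi/2$.

Suppose that $f\in\mathcal F$ vanishes near $x_0\in(-1/2,1/2)$, and let $\delta>0$ be small. Take polar coordinates $(r,\vartheta)$ about $(x_0,-2\delta\cos\vartheta_0)$, with $\vartheta$ measured from the upward vertical. For large $n\in n_0\N$ and $p\in[p_0,p_1]$, let $\Omega(p)$ be the union of $\Omega_f$ and the pocket
\[
\bigl\{|\vartheta|<\vartheta_0,\ \ \delta\exp(-pn^{-1}\cos^2n\vartheta)<r<2\delta\bigr\}.
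\]
Its walls have slopes $\pm\cot\vartheta_0$, and its floor makes an angle of at most $\vartheta_0+\arctan p_1$ with the horizontal. This determines $M_0$. We then have $\Omega(p)=\Omega_{\tilde f}$ for some $\tilde f\in\mathcal F$, which depends continuously on $p$ and satisfies $\|\tilde f-f\|_{W^{1,1}}\leq C\delta$.

\begin{lemma}\label{lem:pocket}
There is an absolute constant $c_1>0$ such that the following holds for all large $n\in n_0\N$, with $K=n/\delta$. For some $p\in[p_0,p_1]$, the domain $\Omega(p)$ has a normalised Neumann eigenfunction with eigenvalue at most $K^2$ and with $s\geq c_1K$.
\end{lemma}

To pass from quasimodes to eigenfunctions we compare the speeds at which eigenvalues move, in the spirit of \cite{Hassell}.

\begin{proof}
In the conformal coordinates $\xi=n\vartheta$, $\eta=n\log(r/\delta)$, the area element is $K^{-2}\e^{2\eta/n}\,\rd\xi\,\rd\eta$. Reflect a minimiser $\phi$ for $\mu_n(p)$ evenly across $\xi\in\pi\mathbb Z$ and oddly across $\xi\in\pi/2+\pi\mathbb Z$. This gives a solution of $-\Delta\phi=K^2\mu_n(p)\phi$ in the pocket, with Neumann conditions on the floor and the walls. For $\eta>0$, the function $I(\eta)=\int_0^{\pi/2}\phi^2\,\rd\xi$ satisfies $I''\geq2(1-4\mu_n(p))I\geq I$, and it vanishes at $\eta=n\log2$. Thus $I(\eta)\leq\e^{\eta'-\eta}I(\eta')$ for $0\leq\eta'\leq\eta$. We cut $\phi$ off radially between $r=3\delta/2$ and $r=7\delta/4$, and we use Caccioppoli's inequality to bound $\nabla\phi$ there. By the spectral theorem, the Neumann eigenvalues $\lambda_j(p)$ of $\Omega(p)$ satisfy
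\begin{equation}\label{eq:quasi}
\min_j|K^{-2}\lambda_j(p)-\mu_n(p)|\leq C_\delta\e^{-cn},\qquad p\in[p_0,p_1].
\end{equation}

Suppose that the lemma fails. Integration along radial segments gives, for $w\in H^1(\Omega(p))$ and small $\varepsilon>0$,
\[
\int_{\Omega(p)\setminus\Omega(p-\varepsilon)}|w|^2\leq\frac{C_*\varepsilon}{K}\int_{\partial\Omega(p)}|w|^2+C\varepsilon^2\int_{\Omega(p)}|\nabla w|^2,
\]
with an absolute constant $C_*$. We use the restrictions of the first $j$ eigenfunctions of $\Omega(p)$ as test functions on $\Omega(p-\varepsilon)$. As $\varepsilon\to0$, the maximisers of the Rayleigh quotient approach the eigenspace of $\lambda_j(p)$. Hence, if $\lambda_j(p)\leq K^2$,
\[
\lambda_j(p-\varepsilon)\leq\lambda_j(p)(1+C_*c_1\varepsilon)+o(\varepsilon).
\]
So the continuous functions $g_j(p)=\min\{K^{-2}\lambda_j(p),1\}+C_*c_1p$ have nonnegative lower left Dini derivatives, and are nondecreasing.

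Choose $c_1$ with $C_*c_1(p_1-p_0)=c_*/4$. Then $g(p)=\mu_n(p)+C_*c_1p$ satisfies $g(p_1)\leq g(p_0)-c_*/4$. We can therefore find points $p^{(0)}<\dots<p^{(n^3)}$ with $g(p^{(i)})=g(p_0)-ic_*/(4n^3)$. By \eqref{eq:quasi}, there are indices $j_i\leq CK^2$ with $|g_{j_i}(p^{(i)})-g(p^{(i)})|\leq C_\delta\e^{-cn}$. For large $n$, the numbers $g_{j_i}(p^{(i)})$ decrease strictly in $i$. As each $g_j$ is nondecreasing, the $j_i$ are distinct. This gives $n^3\leq Cn^2/\delta^2$, which is false for large $n$.
\end{proof}

\subsection{From small to fixed parameters}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
At $\alpha=0$, the derivatives of the analytic eigenvalue branches through a Neumann eigenvalue are the eigenvalues of the form $\int_\Gamma|u|^2$ on its eigenspace \cite[Section~VII.4]{Kato}. Hence, on the domain of Lemma~\ref{lem:pocket} and for all small $\varepsilon>0$, the problem with $\alpha=\I\varepsilon$ has an eigenvalue satisfying
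\begin{equation}\label{eq:open}
|\lambda|<2K^2,\qquad\Im\lambda>c_1\varepsilon K/2 .
\end{equation}
For fixed $\varepsilon$ and $K$, this property is open in $\mathcal F$ by Lemma~\ref{lem:stable}. Starting from $f=0$, we add pockets successively over disjoint intervals. We let their sizes $\delta_j$ decrease so fast that the functions converge in $\mathcal F$ and the limit retains each of the properties \eqref{eq:open} obtained along the way. This produces a Lipschitz domain $\Omega$ for which \eqref{eq:open} holds along sequences $\varepsilon_j\to0$ and $K_j\to\infty$.

Fix $R>0$. By \eqref{eq:BKL}, for $|\alpha|\leq R$ all eigenvalues satisfy $\Re\lambda\geq-C_R$ and $|\Im\lambda|\leq C_R(1+|\lambda|)^{1/2}$. In particular, $|\lambda+K_j^2|\geq(|\lambda|+K_j^2)/2$ for large $j$. On the half-disc $|\alpha|\leq R$, $\Im\alpha\geq0$, put
\[
h_j(\alpha)=\sup_{\lambda\in\sigma(-\Delta_\Omega^\alpha)}\frac{K_j^3\,\Im\lambda}{|\lambda+K_j^2|^2}.
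\]
These functions are nonnegative and uniformly bounded, and they vanish for real $\alpha$. By \eqref{eq:open}, $h_j(\I\varepsilon_j)\geq c_1\varepsilon_j/18$.

Moreover, $h_j(\alpha)$ is the logarithm of the spectral radius of $\exp\bigl(\I K_j^3(-\Delta_\Omega^\alpha+K_j^2)^{-1}\bigr)$. It is continuous because the resolvent is compact. It is subharmonic by Vesentini's theorem \cite{Vesentini}, which asserts this for the logarithm of the spectral radius of any holomorphic family of bounded operators. The Poisson kernel of the half-disc at $\I\varepsilon_j$ has angular density at most $C\varepsilon_j/R$ on the arc. Therefore
\[
\int_0^\pi h_j(R\e^{\I\vartheta})\,\rd\vartheta\geq cR\,h_j(\I\varepsilon_j)/\varepsilon_j\geq cR
\]
for large $j$, with an absolute constant $c$. By the reverse Fatou lemma, $\limsup_jh_j(R\e^{\I\vartheta})>cR/4$ on a set of $\vartheta$ of positive measure. For each such $\alpha=R\e^{\I\vartheta}$ and infinitely many $j$, there is an eigenvalue with
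\[
\Im\lambda\geq\frac{cR}{16}\,\frac{(|\lambda|+K_j^2)^2}{K_j^3}\geq\frac{cR}{16}\,(|\lambda|+K_j^2)^{1/2}.
\]
These eigenvalues tend to infinity with $j$, and the theorem follows.
\end{proof}

\begin{remark}
This argument does not decide whether a single Lipschitz domain can exhibit parabolic growth for every non-real $\alpha$. We also leave open the optimal enclosure for domains of class $C^{1,\beta}$ with $0<\beta<1$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Hassell} A. Hassell, Ergodic billiards that are not quantum unique ergodic (with an appendix by the author and L. Hillairet), \emph{Ann. of Math.} 171 (2010), 605--618.
\end{thebibliography}

\end{document}
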